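\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=3pt,topsep=5pt}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ddc}{\mathrm{i}\partial\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\rmax}{\operatorname{max}}
\newcommand{\eps}{\varepsilon}

\title[Perron envelopes and numerical criteria]{Perron envelopes and numerical criteria\\ for Hessian type equations}
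\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the mixed numerical criterion of Fu, Li, Zhang,
and Zhang for right-Noetherian polynomials on compact K\"ahler manifolds.
The proof examines a Perron envelope along one analytic subvariety. It
requires no solvability theorem for a nonlinear equation, no mass
concentration, no resolution of singularities, and no induction on the
dimension. The Demailly-P\u{a}un theorem is a special case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Demailly and P\u{a}un \cite{DP} showed that a nef class on a compact
K\"ahler manifold is K\"ahler once its volume on every subvariety is
positive. Their proof uses Yau's theorem \cite{Yau} to concentrate mass
and produce a K\"ahler current. The current is regularized, and its poles
are removed by gluing in potentials constructed inductively on
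resolutions of subvarieties. Chiose \cite{Chiose} and Popovici
\cite{Popovici} shortened the construction of the current by combining
Yau's theorem with duality.

The scheme of \cite{DP} was adapted to the $J$-equation by Chen
\cite{Chen} and Song \cite{Song}. On projective manifolds, Datar and
Pingali \cite{DatarPingali} treated generalized Monge-Amp\`ere equations,
and Chen, Nie, and Xu \cite{CNX} treated equations given by the
right-Noetherian polynomials of Lin \cite{LinConvexity}.

Fu, Li, Zhang, and Zhang \cite{FLZZ} obtained a criterion for these
polynomials on every compact K\"ahler manifold. Their current comes from
Lin's solvability theorem \cite{LinSolvability}, Tosatti's currents
supported on null sets \cite{Tosatti}, and convex duality. They then
carry out a double induction, which involves a numerical perturbation on
resolutions, a gluing theorem, and an extension theorem near singular
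subvarieties. Their sequel \cite{FLZZ2} describes the null locus of a
semistable class, starting from the same current. Here we prove the main
theorem of \cite{FLZZ} by a different and more elementary method.

We fix a compact connected K\"ahler manifold $(X,\chi)$ of dimension $n$
and a smooth closed real $(1,1)$-form $\alpha$. A \emph{subvariety} is an
irreducible closed analytic subset of $X$, possibly $X$ itself.

\subsection{The numerical criteria}

For a real polynomial $f$ of degree $d\le n$ and $0\le q\le n$, put
\[
 \Phi_q^f(\alpha)=\sum_i b_i\,\alpha^i\wedge\chi^{q-i},
 \qquad\text{where}\quad f^{(n-q)}(t)=\sum_i b_it^i .
\]
This form vanishes if $q<n-d$. Otherwise it is $d!/(d-n+q)!$ times the
form with the same name in \cite{FLZZ}. The mixed inequalities for a
K\"ahler form $\kappa$ are
\begin{equation}\label{eq:mixed}
 \int_V\kappa^{p-q}\wedge\Phi_q^f(\alpha)>0,
 \qquad p=\dim V,\quad n-d\le q\le\min\{p,n-1\},
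\end{equation}
where $V$ runs over all subvarieties. We write $r(f)$ for the largest
real root of $f$. Right-Noetherian polynomials and the cones $\Ccal_f$
and $\mathcal D_f$ are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.2]{FLZZ}}]\label{thm:main}
Let $f$ be monic of degree $1\le d\le n$, and strictly right-Noetherian
if $d\ge2$. If $\int_X\Phi_n^f(\alpha)=0$, then these statements are
equivalent.
\begin{enumerate}
\item Some K\"ahler form $\kappa$ satisfies \eqref{eq:mixed}.
\item The class $[\alpha]$ has a smooth representative in
$\Ccal_{f+\eps}(\chi)$ for all small $\eps>0$.
\end{enumerate}
In that case one may take any $0<\eps<-f(r(f'))$ in \textup{(ii)} if
$d\ge2$, and any $\eps>0$ if $d=1$. Furthermore, there is $\delta>0$ such
that the integral in \eqref{eq:mixed} is at least
$\delta\int_V\kappa^{p-q}\wedge\chi^q$ for all $V,p,q$ and all K\"ahler
forms $\kappa$.
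\end{theorem}

In full degree, Lin's solvability theorem turns this into a criterion
for the equation. That deduction is the only place where we use
\cite{LinSolvability}.

\begin{theorem}[{\cite[Theorem 1.1]{FLZZ}}]\label{thm:PDE}
Let $n\ge2$, $c_1,\dots,c_{n-1}\in\R$, and $c_0\in C^\infty(X,\R)$.
Assume that $f_x(t)=t^n-\sum_{i=1}^{n-1}\binom ni c_it^i-c_0(x)$ is
strictly right-Noetherian for each $x$, and that
$\int_X\Phi_n^{f_x}(\alpha)=0$. Then $\Phi_n^{f_x}(\omega)=0$ has a
smooth solution $\omega\in[\alpha]\cap\mathcal D_{f_x}(\chi)$ if and only
if some K\"ahler form satisfies \eqref{eq:mixed}. The solution satisfies
$\omega>c_{n-1}\chi$.
\end{theorem}

Both results will follow from the next one. Let
$\Kcal_g\subset H^{1,1}(X,\R)$ be the set of classes with a smooth
representative in $\Ccal_g(\chi)$.

\begin{theorem}\label{thm:nef}
Let $g$ be right-Noetherian of degree $1\le d\le n$, and let
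$[\alpha]\in\overline{\Kcal_g}$. If $\int_V\Phi_p^g(\alpha)>0$ for every
subvariety $V$ of dimension $p\ge n-d$, then $[\alpha]\in\Kcal_g$.
\end{theorem}

For $g=t^n$ this is the theorem of Demailly and P\u{a}un. For $d\ge2$ it
can also be derived from \cite[Theorem 1.1]{FLZZ2} and the regularization
proved there. Our contribution is the proof.

\subsection{Outline of the proof}

Suppose first that $\deg g=n$, and call the forms in $\Ccal_g(\chi)$
admissible. Put $\theta=\alpha-\eps\chi$. We consider viscosity
supersolutions for $\theta$ that may take the value $+\infty$, and let
$Z$ be the smallest analytic set outside which all of them are infinite.
This set shrinks as $\eps$ decreases, so it is independent of small
$\eps$. Perron's method gives a supersolution $U$ that is an increasing
limit of smooth admissible potentials for $\alpha+\eps\chi$. If $Z$ is
empty, one of these potentials is already admissible for $\theta$.

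Otherwise, take an irreducible component $V$ of $Z$. Since $U$ is
infinite off $Z$, it remains a supersolution on the smooth part of $Z$.
If $U$ is unbounded on $V$, the normalized potentials converge to a
singular subsolution on $V$. A maximum principle then shows that $Z$
shrinks further, which is impossible. Hence $U$ is bounded on $V$, and we
can integrate the supersolution inequality. The result is
$\int_V\Phi_p^g(\alpha)\le O(\eps)$, contrary to the hypothesis.

We never need a smooth subsolution on $V$, and this is why resolution,
gluing of charts, and extension to a neighborhood disappear. The main
external results are the algebraic description and convexity of the
cones, the monotone convergence theorem of Bedford and Taylor, and Siu's
theorem. They are stated in Section~\ref{sec:prelim}.

Several ingredients have precedents. Raising the degree of $g$ to $n$ is
an idea of \cite{CNX}, for which we use a different formula.
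Lemma~\ref{lem:linear}(iv) is a form of \cite[Lemma 2.3]{FLZZ}, and we
include its proof. For Perron's method see \cite{CIL}.
Lemma~\ref{lem:local} combines the translation argument of Bedford and
Taylor \cite{BT76} with the principle of Guedj, Lu, and Zeriahi
\cite{GLZ} that envelopes turn viscosity supersolutions into
pluripotential ones. The inequality of Proposition~\ref{prop:bounded} has
the shape of Popovici's criterion \cite{Popovici}. Arguing on a component
of an obstruction locus is familiar from Collins and Tosatti \cite{CT}.
Finally, Lelong numbers arise in Proposition~\ref{prop:unbounded} from a
change of charts, as they do for B{\l}ocki and Ko{\l}odziej \cite{BK}.
We replace translations by flows of logarithmic vector fields
\cite{Saito}.

Section~\ref{sec:perron} constructs $Z$ and $U$.
Sections~\ref{sec:bounded} and~\ref{sec:unbounded} treat the bounded and
unbounded cases, and Section~\ref{sec:global} proves the theorems.

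\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomial cones}

\begin{definition}
A real polynomial $g$ of degree $d\ge1$ with positive leading coefficient
is \emph{right-Noetherian} if $g,g',\dots,g^{(d-1)}$ each have a real root
and $r(g)\ge r(g')\ge\dots\ge r(g^{(d-1)})$. It is \emph{strictly}
right-Noetherian if also $r(g)>r(g')$, or equivalently $g(r(g'))<0$.
\end{definition}

Let $d\le n$. The polarization $\Pol_n(g)$ is the symmetric multi-affine
polynomial on $\R^n$ whose value at $t\mathbf1=(t,\dots,t)$ is $g(t)$.
The cone $\Ccal_g$ is the component of $\{\Pol_n(g)>0\}$ containing
$t\mathbf1$ for large $t$. We write $\xi\in\Ccal_g(\chi)$ if the
eigenvalues of $\xi$ relative to $\chi$ lie in $\Ccal_g$ everywhere.

Put $G_q=\Pol_q(g^{(n-q)})$, so that
$\partial G_q/\partial\lambda_q=G_{q-1}/q$. Up to positive factors, the
nonzero partial derivatives of $G_n$ are therefore the functions
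$G_{|I|}(\lambda_I)$ with $|I|\ge n-d$, where
$\lambda_I=(\lambda_i)_{i\in I}$. We use the following algebraic facts.

\begin{theorem}[Lin; Fang and Ma]\label{thm:algebra}
Let $g$ have degree $1\le d\le n$ and positive leading coefficient.
\begin{enumerate}
\item If $g$ is right-Noetherian, then
$\Ccal_g=\{\lambda:G_{|I|}(\lambda_I)>0\text{ whenever }|I|\ge n-d\}$.
\item If $d=n$ and a component of $\{G_n>0\}$ lies in a translate of the
positive orthant, then $g$ is right-Noetherian.
\item If $d=n$ and $g$ is right-Noetherian, then $\Ccal_g$ is convex.
\end{enumerate}
\end{theorem}

For (i), see \cite[Section 2.2]{LinConvexity} when $d=n$ and
\cite[Theorem 8.2 and Section 9.2]{FangMa} in general. Parts (ii) and
(iii) are \cite[Theorems 1.2 and 3.1]{LinConvexity}. Convexity is stated
there in the strict case. This suffices, because by (i) the cones of the
strictly right-Noetherian polynomials $g-\eps$ increase to $\Ccal_g$ as
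$\eps\downarrow0$.

Let $g$ be right-Noetherian. By (i) and Taylor's formula, $\Ccal_g$ is
stable under increasing the coordinates. Hence $\Kcal_g$ is an open set
stable under adding K\"ahler classes. The cone $\mathcal D_g$ is obtained
by omitting the condition with $|I|=n$ from (i).

If $\chi=\sum e_i$ and $\xi=\sum\lambda_ie_i$ at a point, where
$e_i=\mathrm i\,dz_i\wedge d\bar z_i$, then
\begin{equation}\label{eq:diagonal}
 \Phi_q^g(\xi)=q!\sum_{|I|=q}G_q(\lambda_I)\bigwedge_{i\in I}e_i .
\end{equation}
Thus $\Phi_q^g(\xi)$ is strongly positive for $\xi\in\Ccal_g(\chi)$.
We also have the expansion
\begin{equation}\label{eq:taylor}
 \Phi_q^g(\xi+\sigma)=\sum_{j=0}^q\frac1{j!}\,\sigma^j\wedge\Phi_{q-j}^g(\xi).
\end{equation}

\subsection{Raising the degree}

\begin{lemma}\label{lem:lift}
Let $g=\sum_{i\le d}a_it^i$ be right-Noetherian of degree $d\le n$.
For small $s>0$, the polynomial
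\[
 g_s(t)=\sum_{i\le d}a_it^i(1+st)^{n-i}
\]
is right-Noetherian of degree $n$. The cones $\Ccal_{g_s}$ increase to
$\Ccal_g$ as $s\downarrow0$.
\end{lemma}

\begin{proof}
Take $s$ so small that $s^{-1}\mathbf1\in\Ccal_g$. The coefficient of
$t^n$ is then $s^ng(1/s)>0$. The map $\mu_s(t)=t/(1+st)$ is an increasing
bijection from $(-1/s,\infty)$ to $(-\infty,1/s)$. Applying it to each
coordinate, we have
\[
 \Pol_n(g_s)(\lambda)=G_n(\mu_s(\lambda))\prod_i(1+s\lambda_i).
\]
This is positive on the open set
$A_s=\{\lambda\in(-1/s,\infty)^n:\mu_s(\lambda)\in\Ccal_g\}$.
The set $A_s$ is nonempty and stable under increasing the coordinates,
so it is connected.

The linear inequalities in Theorem~\ref{thm:algebra}(i) bound the sum of
the coordinates from below on $\Ccal_g$. Since $\mu_s<1/s$, each
$\mu_s(\lambda_i)$ is bounded below on $A_s$. Hence
$\overline{A_s}\subset(-1/s,\infty)^n$, and $\Pol_n(g_s)$ vanishes on
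$\partial A_s$. Therefore $A_s=\Ccal_{g_s}$, and
Theorem~\ref{thm:algebra}(ii) applies. The last assertion holds because
$\mu_s(t)\uparrow t$ as $s\downarrow0$.
\end{proof}

\subsection{Admissible forms in full degree}

\emph{From here to the end of Section~\ref{sec:unbounded}, the polynomial
$g$ is right-Noetherian of degree $n$}, and $\Phi_q=\Phi_q^g$.
Let $\Ccal_p\subset\R^p$ be the cone of $g^{(n-p)}$, which is
right-Noetherian of degree $p$, and put $\Ccal_0=\R^0$. Thus $\Ccal_p$ is
defined by $G_{|I|}(\lambda_I)>0$ for all $I\subset\{1,\dots,p\}$.
The conditions with $|I|=1$ allow us to fix $R>0$ such that
\[
 R\mathbf1\in\Ccal_p\subset(-R,\infty)^p\qquad(1\le p\le n).
\]
On a Hermitian space $(E,\chi)$ of dimension $p$, a real $(1,1)$-form is
\emph{admissible} if its eigenvalues lie in $\Ccal_p$. We denote the set
of such forms by $\Ccal(\chi)$. On a submanifold of $X$, this notion
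refers to its tangent spaces and the restriction of $\chi$.

\begin{lemma}\label{lem:linear}
Admissible forms have the following properties.
\begin{enumerate}
\item The set $\Ccal(\chi)$ is open, convex, and stable under adding
semipositive forms.
\item Let $E'\subset E$ be a subspace. If $\xi$ is admissible, so is
$\xi|_{E'}$. Conversely, if $\xi|_{E'}$ is admissible and $\sigma\ge0$
has kernel $E'$, then $\xi+M\sigma$ is admissible for large $M$.
\item For each $\delta>0$ there is $\eta>0$ such that
$(1-\eta)\chi\le\chi'\le(1+\eta)\chi$ implies
$\Ccal(\chi')+\delta\chi\subset\Ccal(\chi)$.
\item If $\rho>0$, $\xi\in\overline{\Ccal(\chi)}$, and
$\xi-\rho\chi\notin\Ccal(\chi)$, then
$\Phi_p(\xi)\le\rho\,\Phi_{p-1}(\xi)\wedge\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Ordered eigenvalues are continuous and monotone. By Schur's theorem,
the diagonal of a Hermitian matrix is an average of permutations of its
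eigenvalues. So the diagonal of an admissible form in any unitary frame
lies in $\Ccal_p$. Convexity follows by using a frame that diagonalizes a
given convex combination.

(ii) The coefficient of $\lambda_p$ in $G_{|I|+1}(\lambda_I,\lambda_p)$
is a positive multiple of $G_{|I|}(\lambda_I)$. Hence $\Ccal_{p-1}$ is
the projection of $\Ccal_p$, and the first assertion follows from
interlacing of eigenvalues. For the converse, the same fact gives
$\eta,L>0$ such that $(\xi-\eta\chi)|_{E'}\oplus L\chi|_{E'^\perp}$ is
admissible. By the Cauchy-Schwarz inequality, $\xi+M\sigma$ dominates
this form for large $M$.

(iii) Let $\xi\in\Ccal(\chi')$ have ordered eigenvalues $\lambda'$
relative to $\chi'$ and $\lambda$ relative to $\chi$. For $\eta<1$, the
min-max principle gives
$\lambda_i\ge\lambda_i'-\eta|\lambda_i'|\ge(1-\eta)\lambda_i'-2\eta R$.
Since $(1-\eta)\lambda'+\eta R\mathbf1\in\Ccal_p$, it suffices to take
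$3\eta R\le\delta$.

(iv) Choose $t_0\in[0,\rho]$ with $\xi-t_0\chi\in\partial\Ccal(\chi)$.
The function $\varphi(t)=\Phi_p(\xi+t\chi)/\chi^p$ vanishes at $-t_0$.
By \eqref{eq:diagonal} and \eqref{eq:taylor}, it is increasing and convex
on $[-t_0,\infty)$. Thus
$\varphi(0)\le t_0\varphi'(0)\le\rho\varphi'(0)$.
\end{proof}

Part (iii) lets us freeze coefficients. Given $\delta>0$, every
sufficiently small coordinate ball $B$ about a point of a submanifold
satisfies
\begin{equation}\label{eq:freeze}
 \Ccal(\chi_z)\subset
 K_{B,\delta}:=\bigcap_{y\in B}\bigl(\overline{\Ccal(\chi_y)}-\delta\chi_y\bigr)
 \qquad(z\in B).
\end{equation}
The set $K_{B,\delta}$ of constant forms is closed, convex, bounded
below, and stable under adding semipositive forms.

\subsection{Tools from pluripotential theory}

We write $\theta_u=\theta+\ddc u$ and abbreviate plurisubharmonic to psh.
Besides the basic theory of psh functions and analytic sets
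\cite{Demailly}, we use three results.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
\item If locally bounded psh functions $u_j$ increase almost everywhere
to a locally bounded psh function $u$, then
$(\ddc u_j)^l\to(\ddc u)^l$ weakly for each $l$
\cite[Theorem 7.4]{BT82}. For $C^{1,1}$ functions, these products agree
with the pointwise ones, as one sees by convolution.
\item For a closed positive current $\Theta$ and $c>0$, the set where the
Lelong number $\nu(\Theta,\cdot)$ is at least $c$ is analytic \cite{Siu}.
\item For an analytic set $S\subsetneq X$, there is a smooth function
$\psi\le0$ on $X\setminus S$ with $\ddc\psi\ge-\chi$ that tends to
$-\infty$ at $S$. It is obtained by patching local generators of the
ideal of $S$; see the elementary \cite[Lemma 2.1]{DP}.
\end{enumerate}
We also use the regularized maximum
$\rmax_\tau(u,v)=\frac12(u+v+|u-v|_\tau)$, where $|t|_\tau$ is smooth,
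even, convex, and equal to $|t|$ for $|t|\ge\tau$. It is nondecreasing in
$u$ and $v$, and lies between $\max(u,v)$ and $\max(u,v)+\tau$. At each
point its complex Hessian dominates a convex combination of $\ddc u$ and
$\ddc v$.

\section{Supersolutions and the Perron envelope}\label{sec:perron}

Let $\theta$ be a smooth closed real $(1,1)$-form on $X$.

\begin{definition}
Let $Y\subset X$ be a locally closed complex submanifold. A lower
semicontinuous function $U:Y\to(-\infty,+\infty]$ is a
\emph{$\theta$-supersolution} if the following holds. Whenever
$U(x)<\infty$, $\phi$ is smooth near $x$ in $Y$, and $U-\phi$ has a local
minimum at $x$, the form $\theta_\phi$ is not admissible on $T_xY$.

We denote by $Z_g(\theta)$ the smallest analytic subset of $X$ outside
which every $\theta$-supersolution on $X$ equals $+\infty$.
\end{definition}

Increasing $\theta$ or enlarging $\Ccal_g$ leaves fewer supersolutions.
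It can therefore only shrink $Z_g(\theta)$.

\begin{lemma}\label{lem:restrict}
Suppose that a $\theta$-supersolution $U$ on $X$ equals $+\infty$ outside
an analytic set $Z$. Then $U$ restricts to a $\theta$-supersolution on
each component of $Z_{\mathrm{reg}}$. In particular, $Z_g(\theta)$ has no
isolated points.
\end{lemma}

\begin{proof}
Choose coordinates $(z',z'')$ near $x\in Z_{\mathrm{reg}}$ with
$Z=\{z''=0\}$. If $U-\phi$ has a finite local minimum on $Z$ at $x$, then
$U-\phi(z')-M|z''|^2$ has a local minimum on $X$ at $x$ for every $M$.
By Lemma~\ref{lem:linear}(ii), $\theta_\phi$ is not admissible on $T_xZ$.
At an isolated point of $Z$, this argument shows that $U(x)=+\infty$.
The last assertion follows from the minimality of $Z_g(\theta)$.
\end{proof}

Now let $\rho>0$, and assume until the end of
Section~\ref{sec:unbounded} that
\[
 \omega:=\theta+\rho\chi\quad\text{satisfies}\quad[\omega]\in\Kcal_g .
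\]
Fix a smooth function $\beta:\R\to[0,\rho]$ equal to $\rho$ on
$(-\infty,-1]$ and to $0$ on $[0,\infty)$. Let $\Fcal$ be the family of
$u\in C^\infty(X,\R)$ such that
\begin{equation}\label{eq:family}
 \theta_u+\beta(u)\chi\quad\text{is admissible}.
\end{equation}
Then $\omega_u$ is admissible for every $u\in\Fcal$. Conversely, any
$u\le-1$ with $\omega_u$ admissible lies in $\Fcal$, so $\Fcal$ is
nonempty. Define
\[
 U=\sup_{u\in\Fcal}u:X\longrightarrow(-\infty,+\infty].
\]
We do not regularize this supremum, so $U$ is lower semicontinuous.

\begin{proposition}\label{prop:perron}
The function $U$ is a $\theta$-supersolution, and it is the pointwise
limit of an increasing sequence $u_j\in\Fcal$. If
$Z_g(\theta)=\varnothing$, then $[\theta]\in\Kcal_g$.
\end{proposition}

\begin{proof}
If $u$ and $v$ satisfy \eqref{eq:family} on a compact set, so does
$w=\rmax_\tau(u,v)$ for small $\tau$. Indeed, only points with
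$|u-v|\le\tau$ matter. There $\beta(w)$ is uniformly close to $\beta(u)$
and $\beta(v)$, and the claim follows from convexity and openness of the
cone. In particular, any two members of $\Fcal$ have an upper bound in
$\Fcal$. By the Lindel\"of property, $U$ is the supremum of a countable
subfamily. This gives the sequence $u_j$.

Suppose that $U-\phi$ has a local minimum $0$ at $x$ and that
$\theta_\phi(x)$ is admissible. On a small coordinate ball
$B=\{|z|\le r\}$ centered at $x$, put $v=\phi+\eta(r^2/2-|z|^2)$. For
small $\eta>0$, the form $\theta_v$ is admissible on $B$, so $v$
satisfies \eqref{eq:family} there. Since $v<U$ on $\partial B$,
compactness gives $j$ with $v<u_j$ on $\partial B$. For small $\tau$, the
function $\rmax_\tau(u_j,v)$ extends by $u_j$ to a member of $\Fcal$.
Its value at $x$ exceeds $U(x)$, which is impossible.

If $Z_g(\theta)=\varnothing$, then $U\equiv+\infty$. By compactness, some
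$u_j$ is positive on $X$, and \eqref{eq:family} says that $\theta_{u_j}$
is admissible.
\end{proof}

In the next two sections, $V$ is an irreducible component of
$Z=Z_g(\theta)$. Its dimension $p$ is positive. We put
\[
 S=Z_{\mathrm{sing}},\qquad V^\circ=V\setminus S,
\]
and take $\psi$ from (P3). The manifold $V^\circ$ is a connected
component of $Z_{\mathrm{reg}}$. By Lemma~\ref{lem:restrict}, $U$ is a
$\theta$-supersolution on $V^\circ$. By Lemma~\ref{lem:linear}(ii), the
$u_j$ satisfy \eqref{eq:family} on $V^\circ$ as well.

\section{Bounded envelopes and intersection numbers}\label{sec:bounded}

Assume that $U$ is bounded on $V$, and let $U^*$ be the upper
semicontinuous regularization of $U|_{V^\circ}$. Since
$\omega_{u_j}\ge-R\chi$, we may apply (P1) after adding smooth local
potentials. Thus $\Phi_q(\omega_{u_j})\to\Phi_q(\Omega)$ weakly on
$V^\circ$, where $\Omega=\omega+\ddc U^*$.

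\begin{lemma}\label{lem:local}
We have $\Phi_p(\Omega)\le\rho\,\Phi_{p-1}(\Omega)\wedge\chi$ as measures
on $V^\circ$.
\end{lemma}

\begin{proof}
If $U$ were $C^2$, this would be Lemma~\ref{lem:linear}(iv). We shall
approximate $U$ locally by $C^{1,1}$ functions. It suffices to prove, for
each $\delta>0$ and near each point, that $\xi=\Omega$ satisfies
\begin{equation}\label{eq:local}
 \Phi_p(\xi+\delta\chi)\le(\rho+2\delta)\,\Phi_{p-1}(\xi+\delta\chi)\wedge\chi .
\end{equation}
Take a small closed coordinate ball in $V^\circ$, rescaled to
$B=\{|z|\le1\}$. By Lemma~\ref{lem:linear}(iii), we may assume that
\eqref{eq:freeze} holds and that
\begin{equation}\label{eq:shift}
 \Ccal(\chi_z)+(\rho+\delta)\chi_z\subset\Ccal(\chi_y)+\rho\chi_y
 \qquad(y,z\in B).
\end{equation}
After adding a local potential of $\omega$ to $u_j$ and $U$, we may also
assume that $\omega=0$ and $\theta=-\rho\chi$ near $B$.

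\smallskip\noindent
\emph{Step 1. The approximation.}
Let $\Hcal$ be the set of smooth functions on $\Cbb^p$ whose complex
Hessians lie in $K=K_{B,\delta}$ everywhere. It is convex and stable
under translations and regularized maxima. For large $A$, the function
$Q=A(|z|^2-1/2)$ lies in $\Hcal$, is less than $u_1-1$ on $\frac12B$, and
exceeds $U+1$ near $\partial B$. Hence the functions
$w_j=\rmax_1(u_j,Q)$, extended by $Q$, lie in $\Hcal$. They increase to a
lower semicontinuous function $W$, which is bounded on $B$ and equals $U$
on $\frac12B$. Define on $\Cbb^p$
\[
 W_k(z)=\min_{y\in B}\bigl\{W(y)+k|z-y|^2\bigr\},\qquad
 v_k=\sup\{v\in\Hcal:v\le W_k\}.
\]
Each $w_j$ has bounded second derivatives. So for fixed $j$ and large $k$,
\[
 w_j(z)-1/j\le w_j(y)+k|z-y|^2\qquad(y\in B,\ z\in\Cbb^p),
\]
and $w_j-1/j$ is a competitor for $v_k$. Also $v_k\le W_k\le W$ on $B$.
Thus $v_k$ is defined for large $k$ and increases to $U$ on $\frac12B$.

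\smallskip\noindent
\emph{Step 2. Regularity.}
The function $W_k-k|z|^2$ is concave. If $v,v'$ are competitors for $v_k$
and $a\in\Cbb^p$, then so is $\frac12(v(z+a)+v'(z-a))-k|a|^2$. Therefore
\[
 v_k(z+a)+v_k(z-a)\le2v_k(z)+2k|a|^2,
\]
and the locally bounded function $v_k-k|z|^2$ is concave. In particular,
$v_k$ is continuous. If $v,v'$ are competitors, so is
$\rmax_\tau(v,v')-\tau$. By compactness, $v_k$ is then a locally uniform
limit of competitors. Since $K$ is bounded below, so is the Laplacian of
$v_k$. Together with the upper bound on its real Hessian, this gives
$v_k\in C^{1,1}$. As $K$ is closed and convex, $\ddc v_k\in K$ almost
everywhere.

\smallskip\noindent
\emph{Step 3. The supersolution property.}
Let $k$ be large, and let $z_0\in\frac14B$ be a point where $v_k$ has a
second order Taylor expansion. We claim that
$\ddc v_k-(\rho+\delta)\chi$ is not admissible at $z_0$. Suppose that it
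is. Subtracting a small multiple of $|z-z_0|^2$ from the Taylor
polynomial, we obtain a quadratic polynomial $P$ such that $v_k-P$ has a
strict local minimum $0$ at $z_0$ and, by \eqref{eq:shift},
\begin{equation}\label{eq:P}
 \ddc P-\rho\chi_y\in\Ccal(\chi_y)\qquad(y\in B).
\end{equation}
In particular, $P\in\Hcal$.

Assume first that $v_k(z_0)<W_k(z_0)$. Choose a small closed ball $B'$
about $z_0$ and $\eta>0$ such that $P+\eta<W_k$ on $B'$ and $P+\eta<v_k$
on $\partial B'$. There is a competitor $v<W_k$ with $v>P+\eta$ on
$\partial B'$. For small $\tau$, the function $\rmax_\tau(v,P+\eta)$,
extended by $v$ outside $B'$, is a competitor exceeding $v_k$ at $z_0$.
This is impossible.

Hence $v_k(z_0)=W(y_0)+k|z_0-y_0|^2$ for some $y_0\in B$. Since
$k|z_0-y_0|^2\le\operatorname{osc}_BW$, we have $|y_0|<1/2$ once $k$ is
large, independently of $z_0$. For $y$ near $y_0$,
\[
 P(y+z_0-y_0)\le W_k(y+z_0-y_0)\le U(y)+k|z_0-y_0|^2,
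\]
with equality at $y_0$. By \eqref{eq:P}, this contradicts the
supersolution property of $U$. The claim follows.

Lemma~\ref{lem:linear}(iv), applied to $\ddc v_k+\delta\chi$ with the
constant $\rho+2\delta$, now gives \eqref{eq:local} for $\xi=\ddc v_k$
almost everywhere on $\frac14B$. The functions $v_k+C|z|^2$ are psh for a
fixed $C$, so (P1) gives \eqref{eq:local} for $\xi=\Omega$.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $U$ is bounded on $V$, then
\[
 \int_V\Phi_p(\omega)\le\rho\int_V\Phi_{p-1}(\omega)\wedge\chi .
\]
\end{proposition}

\begin{proof}
We must check that no mass escapes to $S$. Put $\omega_j=\omega_{u_j}$
and $D=\int_V\Phi_{p-1}(\omega)\wedge\chi$, and choose $M$ with
$0\le u_j-u_1\le M$ on $V$. By \eqref{eq:taylor},
\[
 \Phi_p(\omega_j)-\Phi_p(\omega_1)=\ddc(u_j-u_1)\wedge\Psi_j,\qquad
 \Psi_j=\int_0^1\Phi_{p-1}\bigl((1-t)\omega_1+t\omega_j\bigr)\,dt .
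\]
The form $\Psi_j$ is closed and positive, and $\int_V\Psi_j\wedge\chi=D$.

Let $\gamma:(-\infty,0]\to[0,1]$ be smooth, convex, and zero near
$-\infty$, with $\gamma(0)=1$ and $0\le\gamma'\le1$. The functions
$\eta_k=\gamma(\psi/k)$ have compact support on $V^\circ$, tend to $1$
there, and satisfy $\ddc\eta_k\ge-\chi/k$. Integration by parts gives
\[
 \int_V\eta_k\Phi_p(\omega_j)-\int_V\eta_k\Phi_p(\omega_1)
 =\int_V(u_j-u_1)\,\ddc\eta_k\wedge\Psi_j\ge-\frac{MD}k .
\]
On the other hand, Lemma~\ref{lem:local} gives
\[
 \lim_{j\to\infty}\int_V\eta_k\Phi_p(\omega_j)
 \le\rho\lim_{j\to\infty}\int_V\eta_k\Phi_{p-1}(\omega_j)\wedge\chi\le\rho D .
\]
Thus $\int_V\eta_k\Phi_p(\omega_1)\le\rho D+MD/k$. Let $k\to\infty$ and
use $[\omega_1]=[\omega]$.
\end{proof}

\section{Unbounded envelopes and the maximum principle}\label{sec:unbounded}

\subsection{A singular subsolution}

Call a quasi-psh function $u$ on a submanifold a
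\emph{$\theta$-subsolution} if $\theta_u$ is a weak limit of smooth
admissible forms. These forms need not be closed.

\begin{lemma}\label{lem:limit}
If $U$ is unbounded on $V$, there is a $\theta$-subsolution $u\le0$ on
$V^\circ$ such that, for each $c>0$, the set
$\{x\in V^\circ:\nu(u,x)\ge c\}$ lies in a proper analytic subset of $V$.
\end{lemma}

\begin{proof}
We have $M_j=\max_Vu_j\to\infty$, and $\ddc u_j\ge-C\chi$ for a fixed $C$.
We first show that $u_j-M_j$ does not tend to $-\infty$ throughout
$V^\circ$. Suppose that it does. Near any of its points, $V$ is a finite
branched cover of a polydisc in $\Cbb^p$. Let $h$ be a bounded local
potential of $C\chi$ on $X$. The maxima of $u_j-M_j+h$ over the fibers
are psh on the polydisc and uniformly bounded above. They tend to
$-\infty$ almost everywhere, hence locally uniformly by the submean
inequality. Since $V$ is compact, this contradicts $\max_V(u_j-M_j)=0$.

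As $V^\circ$ is connected, a subsequence of $u_j-M_j$ converges in
$L^1_{\mathrm{loc}}(V^\circ)$ and almost everywhere to a quasi-psh
function $u\le0$. Then $u_j\to+\infty$ and $\beta(u_j)\to0$ almost
everywhere on $V^\circ$. So $\theta_u$ is the weak limit of the
admissible forms $\theta_{u_j}+\beta(u_j)\chi$.

The closed positive currents $(C\chi+\ddc u_j)\wedge[V]$ on $X$ all have
the same mass. Let $\Theta$ be the limit of a further subsequence. On
$X\setminus S$, it is the direct image of $C\chi+\ddc u$ from the closed
submanifold $V^\circ$. Thus $\nu(\Theta,x)=\nu(u,x)$ for $x\in V^\circ$,
up to a fixed normalizing factor. These numbers vanish almost everywhere
on $V^\circ$, and (P2) gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:compare}
On a submanifold of positive dimension, let $w$ be a $\theta$-subsolution
and $U'$ a $(\theta+\eps\chi)$-supersolution, where $\eps>0$. Then $w-U'$
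has no finite local maximum.
\end{lemma}

\begin{proof}
Suppose that $w-U'$ has a local maximum $0$ at $x$. Let $B$ be a small
closed ball in coordinates $z$ centered at $x$, and let $\varrho_t$ be a
standard mollifier. By \eqref{eq:freeze} and closed convexity,
$\theta_w*\varrho_t\in K_{2B,\eps/2}$ on $B$ for small $t$. Also
$\theta*\varrho_t\to\theta$ uniformly. Fix a small $\eta>0$ and put
$\phi_t=w*\varrho_t-\eta|z|^2$. Then $\theta+\eps\chi+\ddc\phi_t$ is
admissible on $B$ for small $t$.

Since $w$ is quasi-psh, $\phi_t(x)-U'(x)\to0$. By semicontinuity of $w$
and $U'$, we have $\limsup_{t\to0}\max_{\partial B}(\phi_t-U')<0$. Hence
$U'-\phi_t$ has a finite interior minimum for small $t$, a contradiction.
\end{proof}

\subsection{Flows tangent to the analytic set}

We apply Lemma~\ref{lem:compare} after moving $u$ by local holomorphic
flows of $X$ that preserve $Z$. The estimates for these flows hold on the
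ambient manifold, so they are uniform up to the singular set.

The holomorphic vector fields that preserve the ideal sheaf
$\mathcal I_Z$ form the kernel of the natural map
$\mathcal O(TX)\to\mathcal Hom(\mathcal I_Z,\mathcal O_Z)$. This sheaf is
therefore coherent. Choose finitely many coordinate balls
$B_i=\{|z_i|<1\}$ such that the balls $\frac12B_i$ cover $X$ and the
sheaf is generated on $3B_i$ by vector fields $\Xi_{i1},\dots,\Xi_{iN}$.
For a continuous function $a:[0,1]\to\Cbb^N$ with
$\|a\|:=\max|a|\le r_0$, let $T_{i,a}$ be the time-one map of
\[
 \dot z=\sum_ka_k(t)\,\Xi_{ik}(z).
\]
For small $r_0$, this is a holomorphic embedding of $2B_i$ into $3B_i$.
It tends to the identity in $C^1$ as $\|a\|\to0$.

\begin{lemma}\label{lem:flows}
There is $\Lambda>1$ such that the following hold for small $r_0$.
\begin{enumerate}
\item $T_{i,a}$ maps $V^\circ\cap2B_i$ into $V^\circ$.
\item If $x\in\overline{B_i}\cap\overline{B_l}$ and
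$\Lambda\|a\|\le r_0$, then $T_{i,a}(x)=T_{l,b}(x)$ for some $b$ with
$\|b\|\le\Lambda\|a\|$.
\item If $x\in V^\circ\cap B_i$, every $y\in V^\circ$ near $x$ equals
$T_{i,a}(x)$ for some $a$ with $\|a\|\le C_x|y-x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Along a trajectory, local generators of $\mathcal I_Z$ satisfy a
homogeneous linear differential system. So a trajectory either lies in
$Z$ or avoids it. The flow maps are local biholomorphisms, and hence
preserve $Z_{\mathrm{reg}}$. By continuity in time, they preserve its
component $V^\circ$.

(ii) For small $r_0$, the trajectory $z(t)$ of $x$ stays in the compact
set $\overline{2B_i}\cap\overline{2B_l}$. On that set, a partition of
unity gives continuous functions $h_{km}$ with
$\Xi_{ik}=\sum_mh_{km}\Xi_{lm}$. The same curve is therefore a trajectory
for $b_m(t)=\sum_ka_k(t)h_{km}(z(t))$. A bound for the finitely many
matrices $(h_{km})$ gives $\Lambda$.

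(iii) The vectors $\Xi_{ik}(x)$ span $T_xV^\circ$, because $x$ is a
regular point of $Z$. Thus $a\mapsto T_{i,a}(x)$, restricted to constant
$a\in\Cbb^N$, is a submersion into $V^\circ$ at $a=0$.
\end{proof}

\begin{proposition}\label{prop:unbounded}
If $U$ is unbounded on $V$, then $V\not\subset Z_g(\theta+\eps\chi)$ for
every $\eps>0$.
\end{proposition}

\begin{proof}
Take $u$ from Lemma~\ref{lem:limit}. For $\|a\|\le r_0$ and $\delta>0$,
put
\[
 w_{i,a}=u\circ T_{i,a}+\delta\psi-\delta|z_i|^2
 \qquad\text{on }V^\circ\cap\overline{B_i}.
\]
By Lemma~\ref{lem:linear}(iii), we may fix $r_0$ and $\delta$ so small
that, on $V^\circ\cap B_i$ and for all $i$ and $a$,
\[
 \Ccal(T_{i,a}^*\chi)+\tfrac\eps4\chi\subset\Ccal(\chi),\qquad
 \theta-T_{i,a}^*\theta+\delta\,\ddc(\psi-|z_i|^2)\ge-\tfrac\eps4\chi .
\]
The current $T_{i,a}^*\theta_u$ is a weak limit of smooth forms in
$\Ccal(T_{i,a}^*\chi)$. It follows that $w_{i,a}$ is a
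$(\theta+\frac\eps2\chi)$-subsolution on $V^\circ\cap B_i$.

Let $U'$ be any $(\theta+\eps\chi)$-supersolution on $X$. After adding a
constant, $U'\ge0$. It is also a $\theta$-supersolution, so it equals
$+\infty$ off $Z$. By Lemma~\ref{lem:restrict}, it is a
$(\theta+\eps\chi)$-supersolution on $V^\circ$. For $0<r\le r_0$, set
\[
 m(r)=\sup\bigl\{w_{i,a}(x)-U'(x):
   \text{all }i,\ \|a\|\le r,\ x\in V^\circ\cap\overline{B_i}\bigr\}
 \in[-\infty,0].
\]
We claim that
\begin{equation}\label{eq:decay}
 m(r)\le m(\Lambda r)-\tfrac34\delta\qquad(\Lambda r\le r_0).
\end{equation}
Fix $i$ and $\|a\|\le r$. The function $w_{i,a}-U'$ is upper
semicontinuous and at most $\delta\psi$. Unless it is identically
$-\infty$, it therefore attains a finite maximum at some
$x\in V^\circ\cap\overline{B_i}$. Lemma~\ref{lem:compare} forces
$|z_i(x)|=1$. Choose $l$ with $|z_l(x)|<1/2$, and take $b$ from
Lemma~\ref{lem:flows}(ii). Then
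\[
 w_{i,a}(x)-U'(x)\le w_{l,b}(x)-U'(x)-\tfrac34\delta
 \le m(\Lambda r)-\tfrac34\delta,
\]
which proves \eqref{eq:decay}.

Iteration gives $m(r)\le c\log r+C$, where $c=3\delta/(4\log\Lambda)$
does not depend on $U'$. If $x\in V^\circ$ and $U'(x)<\infty$, then
Lemma~\ref{lem:flows}(iii) yields
\[
 u(y)\le c\log|y-x|+O(1)\qquad(y\to x,\ y\in V^\circ).
\]
Thus $\nu(u,x)\ge c$. By Lemma~\ref{lem:limit}, all such points lie in an
analytic set $E\subsetneq V$ independent of $U'$. Hence
$Z_g(\theta+\eps\chi)$ is contained in the union of $E$, $S$, and the
other components of $Z$. This analytic set does not contain $V$.
\end{proof}

\section{Global existence and the numerical criteria}\label{sec:global}

We return to polynomials of arbitrary degree $1\le d\le n$.

\subsection{Limits of admissible classes}

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
Take $g_s$ from Lemma~\ref{lem:lift}. The analytic sets
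$Z_{g_s}(\alpha-\eps\chi)$ can only shrink when $s$ or $\eps$ decreases.
Since $X$ is compact, its analytic subsets satisfy the descending chain
condition. Hence there is an analytic set $Z$ with
\begin{equation}\label{eq:stable}
 Z_{g_s}(\alpha-\eps\chi)=Z\qquad\text{for all small }s,\eps>0 .
\end{equation}
Fix a small $\eps$. Since $[\alpha]\in\overline{\Kcal_g}$, we have
$[\alpha+\eps\chi]\in\Kcal_g$. By Lemma~\ref{lem:lift} and compactness,
this class lies in $\Kcal_{g_s}$ for all small $s$. We apply
Sections~\ref{sec:perron}--\ref{sec:unbounded} to $g_s$, with
$\theta=\alpha-\eps\chi$ and $\rho=2\eps$.

If $Z=\varnothing$, Proposition~\ref{prop:perron} gives
$[\alpha-\eps\chi]\in\Kcal_{g_s}\subset\Kcal_g$, and the theorem follows.

Suppose instead that $Z$ has an irreducible component $V$, of dimension
$p\ge1$. We choose it independently of $s$ and $\eps$. By
\eqref{eq:stable}, $V\subset Z_{g_s}(\theta+\frac\eps2\chi)$. So the
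envelope is bounded on $V$ by Proposition~\ref{prop:unbounded}, and
Proposition~\ref{prop:bounded} gives
\begin{equation}\label{eq:final}
 \int_V\Phi_p^{g_s}(\alpha+\eps\chi)
 \le2\eps\int_V\Phi_{p-1}^{g_s}(\alpha+\eps\chi)\wedge\chi .
\end{equation}
If $p\ge n-d$, let $s\to0$ and then $\eps\to0$. Since $g_s\to g$
coefficientwise, we get $\int_V\Phi_p^g(\alpha)\le0$, contrary to the
hypothesis.

If $p<n-d$, put $k=n-p>d$. For $d\le l\le n$, the coefficient of $t^l$ in
$g_s$ is $a_d\binom{n-d}{l-d}s^{l-d}(1+O(s))$. Thus $s^{d-k}g_s^{(k)}$
tends to a positive constant and $s^{d-k}g_s^{(k+1)}$ tends to zero.
Multiplying \eqref{eq:final} by $s^{d-k}$ and letting $s\to0$ gives
$\int_V\chi^p\le0$, which is also impossible.
\end{proof}

\subsection{The mixed inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i), let $\eps$ lie in the stated range, and put $g=f+\eps$. This
polynomial is right-Noetherian, since $g'=f'$ and, for $d\ge2$,
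$g(r(f'))<0$. We have $\Phi_q^g=\Phi_q^f$ for $q<n$, and
$\int_X\Phi_n^g(\alpha)=\eps\int_X\chi^n>0$. By \eqref{eq:taylor} and
\eqref{eq:mixed}, every subvariety of dimension $p\ge n-d$ satisfies
\[
 \int_V\Phi_p^g(\alpha+t\kappa)
 =\sum_{q=n-d}^p\frac{t^{p-q}}{(p-q)!}\int_V\kappa^{p-q}\wedge\Phi_q^g(\alpha)>0
 \qquad(t\ge0).
\]
The set of $t\in[0,\infty)$ with $[\alpha+t\kappa]\in\Kcal_g$ is open and
contains all large $t$. It is closed by Theorem~\ref{thm:nef}. Hence it
contains $0$, which proves (ii) in the stated range.

Conversely, let $\omega\in[\alpha]\cap\Ccal_{f+\eps}(\chi)$ for a small
$\eps$. By Theorem~\ref{thm:algebra}(i) and compactness, the coefficients
$G_q(\lambda_I)$ in \eqref{eq:diagonal} with $n-d\le q<n$ have a common
lower bound $\delta>0$ on $X$. So $\Phi_q^f(\omega)-\delta\chi^q$ is
strongly positive for these $q$. For every K\"ahler form $\kappa$,
Stokes' theorem gives
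\[
 \int_V\kappa^{p-q}\wedge\Phi_q^f(\alpha)
 =\int_V\kappa^{p-q}\wedge\Phi_q^f(\omega)
 \ge\delta\int_V\kappa^{p-q}\wedge\chi^q>0 .
\]
This is (i), together with the uniform bound.
\end{proof}

\subsection{The equation in full degree}

We use Lin's solvability theorem \cite[Theorem 1.4]{LinSolvability} in
the following form; see \cite[Section 2.4]{FLZZ} for the normalization.
Under the standing assumptions of Theorem~\ref{thm:PDE}, if $[\alpha]$
has a smooth representative in $\mathcal D_{f_x}(\chi)$, then it has a
unique such representative solving $\Phi_n^{f_x}(\omega)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:PDE}]
Neither \eqref{eq:mixed} nor $\mathcal D_{f_x}$ involves $c_0$. Since $X$
is connected, $c_0$ takes its mean value with respect to $\chi^n$ at some
point $x_0$. Then $f=f_{x_0}$ satisfies the hypotheses of
Theorem~\ref{thm:main}. If \eqref{eq:mixed} holds, we obtain a
representative of $[\alpha]$ in
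$\Ccal_{f+\eps}(\chi)\subset\mathcal D_{f_x}(\chi)$, and Lin's theorem
gives the solution.

Conversely, for a solution $\omega\in\mathcal D_{f_x}(\chi)$, all
coefficients in \eqref{eq:diagonal} with $q<n$ are positive. Integration
gives \eqref{eq:mixed}. The case $q=1$ reads
$n!\,(\omega-c_{n-1}\chi)>0$.
\end{proof}

\end{document}
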